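\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bkap}{{\boldsymbol\kappa}}
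\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{The maximal sheaf in full and special Colombeau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the sheaf property extends in the Colombeau algebra of Grosser and Nigsch. The elements which are local up to negligible terms form a fine sheaf of differential algebras, strictly larger than the sheaves previously obtained in this algebra. It contains every diffeomorphism invariant sheaf whose sections depend only on the tails of test objects, whatever its restriction maps are. Exactly 8 of the 24 locality types yield a sheaf, and they give exactly six different algebras. We also find the precise condition under which negligibility can be tested without derivatives.
\end{abstract}

\textbf{Keywords: Colombeau algebra, sheaf property, locality, smoothing kernel, diffeomorphism invariance}

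\textbf{MSC classification: 46F30}

\section{Introduction}

Colombeau algebras \cite{Col} contain the distributions as a linear subspace and the smooth functions as a subalgebra. M.~Grosser and E.~A.~Nigsch \cite{GN} placed their full and special versions inside one algebra $\cG$, whose representatives are smooth functions of a net $\bphi=(\bphi_\e)_\e$ of smoothing kernels. This algebra is too large to be a sheaf. They therefore single out 24 subalgebras $\cG^\ell$ by means of locality types $\ell$. Their sheaf theorem \cite[Theorem 24]{GN} gives a sufficient condition: the value $R(\bphi)_\e(x)$ should depend only on $x$, $\e$ and the germ of $\bphi_\e$ at $x$.

This condition excludes operations as simple as smoothing a distribution twice. We replace it by an optimal one and obtain the following results.
\begin{itemize}
\item \emph{A sheaf theorem without locality types.} The asymptotically local elements of $\cG$ form a sheaf $\cA$ which strictly contains all sheaves of \cite{GN} (Theorem~\ref{thm_sheaf} and Proposition~\ref{prop_strict}).
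\item \emph{Maximality.} Every diffeomorphism invariant sheaf of additive subgroups of $\cG$, with arbitrary restriction maps, lies in $\cA$ as soon as its sections depend only on the germs of test objects at $\e=0$ (Theorem~\ref{thm_max}). This proviso cannot be omitted in $\cG$. It holds automatically in $\cG^s$, $\cG^o$, $\cG^d$ and $\cG^f$.
\item \emph{Redundancy of the base point.} Colombeau's original basic space $C^\infty(\cD(\Omega))$ gives the same quotient as the larger space $C^\infty(\cD(\Omega)\times\Omega)$ (Theorem~\ref{thm_od}).
\item \emph{A complete classification.} Exactly 8 locality types give a sheaf. For the other 16, no choice of restriction maps compatible with diffeomorphisms does (Theorem~\ref{thm_class}). This also corrects \cite[Theorem 24]{GN} in two degenerate cases.
\end{itemize}
Finally, Theorem~\ref{thm_zero} shows that negligibility in $\cA$ can still be tested without derivatives.

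\section{History}

The special algebra $\cG^s$ is a sheaf because the estimates defining it are local \cite{GKOS}. For the diffeomorphism invariant algebra $\cG^d$, which builds on work of J.~Jel\'inek \cite{Jel}, the sheaf property was established in \cite{found}. When Nigsch \cite{N1} admitted arbitrary smoothing kernels as arguments, leading to the algebra $\cG^f$, locality had to be imposed as a separate condition. This was refined to the system of locality types in \cite{GN}.

A.~Debrouwere and Nigsch \cite{DN} obtain sheaves of local elements in an abstract setting which includes ultradistributions. The sheaf of \cite{N3} dispenses with asymptotic estimates, but its representatives are again local by definition. All these results give sufficient conditions on representatives. We are not aware of an earlier converse or maximality statement.

Several of our tools have precedents. Gluing by cut-offs and partitions of unity is used in \cite{N1,GN,DN}. The first moment of a test function serves as a substitute for the base point in the proof of \cite[Theorem 24]{GN}, and the Taylor argument in Section~\ref{sec_negl} is that of \cite{found} and \cite[Theorem 14]{GN}. Lemma~\ref{lem_compact} is a gliding hump argument in the spirit of the nonlinear Peetre theorems \cite{Slo,N2}. The displacement trick with commutators in Lemma~\ref{lem_push} is classical for transformation groups, see \cite{Eps}.

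\section{Basic spaces and test objects}

We recall the setting of \cite{GN}, using the numbering of its arXiv version. Let $\Omega\subseteq\bR^n$ be open and nonempty and let $I=(0,1]$. Smoothness is meant in the sense of \cite{KM}. For an open set $U$ put
\[
\SK(U)=C^\infty(U,\cD(U)),\qquad \cE(U)=C^\infty(\SK(U)^I,C^\infty(U)^I).
\]
A kernel $\vec\varphi\in\SK(U)$ corresponds to the operator $\Phi\in\cL(\cD'(U),C^\infty(U))$ with $\Phi(u)(x)=\ev{u,\vec\varphi(x)}$. Spaces of operators carry the topology of bounded convergence. Distributions and smooth functions are embedded by $(\iota u)(\bphi)_\e=\Phi_\e u$ and $(\sigma f)(\bphi)_\e=f$. A diffeomorphism $\mu$ acts by
\begin{equation}\label{eq_action}
(\mu_*\vec\varphi)(\mu(x))(\mu(y))=\frac{\vec\varphi(x)(y)}{|\det\D\mu(y)|},\qquad
(\mu^*R)(\bphi)_\e=R(\mu_*\bphi)_\e\circ\mu .
\end{equation}

A \emph{locality type} is a triple $\ell=(\ell_\bphi,\ell_x,\ell_\e)$ with
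\[
\ell_\bphi\in\{\bphi,\ \bphi_\e,\ \tau_x\bphi,\ \tau_x\bphi_\e,\ \bphi(x),\ \bphi_\e(x),\ \star\},\quad
\ell_x\in\{x,\star\},\quad \ell_\e\in\{\e,\star\}.
\]
Here $\tau_x$ denotes the germ at $x$, taken uniformly in $\e$ for $\tau_x\bphi$. The symbol $\star$ marks an absent entry and is usually omitted. If $\ell_\bphi$ is a germ one requires $\ell_x=x$, so there are 24 types. An element $R$ is \emph{$\ell$-local} if $R(\bphi)_\e(x)$ depends only on the entries of $\ell$. We write $\ell\succeq\ell'$ if $\ell$-locality implies $\ell'$-locality. Pullbacks preserve all types \cite[Theorem 7]{GN}.

A net of numbers is \emph{moderate} if it is $O(\e^{-N})$ for some $N$, and \emph{negligible} if it is $O(\e^m)$ for all $m$. For nets in a locally convex space this is required of every continuous seminorm. A net $\bphi\in\SK(U)^I$ is a \emph{test object} if
\begin{enumerate}[label=(T\arabic*)]
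\item $\Phi_\e\to\id$ in $\cL(\cD'(U),\cD'(U))$;
\item $(\Phi_\e)_\e$ is moderate in $\cL(\cD'(U),C^\infty(U))$;
\item $(\Phi_\e-\id)_\e$ is negligible in $\cL(C^\infty(U),C^\infty(U))$;
\item each point has a neighborhood $V$ such that, for every $r>0$ and all small $\e$, $\supp\bphi_\e(y)\subseteq B_r(y)$ for all $y\in V$.
\end{enumerate}
Replacing $\id$ by $0$ defines \emph{$0$-test objects}. The two sets are denoted by $S(U)$ and $S^0(U)$. Test objects exist; they are obtained by truncating convolution kernels.

Consider nets defined on possibly different open sets containing $x$. For kernels, $\bphi\sim_x\bpsi$ means that $\bphi_\e=\bpsi_\e$ on a fixed neighborhood of $x$ for small $\e$. For smooth functions, $f\equiv_x g$ means that $f-g$ is negligible on some open neighborhood of $x$. We write $\sim_A$ or $\equiv_A$ if the relation holds at every point of a set $A$. The following facts are taken from \cite[Section 5 and Lemmas 18, 20]{GN}.
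\begin{enumerate}[label=(F\arabic*)]
\item $S^0(U)$ is a $C^\infty(U)$-module and $S(U)$ is an affine space over it. Diffeomorphisms preserve (0-)test objects.
\item For $V\subseteq U$, every (0-)test object on $U$ is $\sim_V$-equivalent to one on $V$.
\item A net in $\SK(U)^I$ which for each $x\in U$ is $\sim_x$-equivalent to some (0-)test object is itself a (0-)test object.
\end{enumerate}

A \emph{test datum} of order $k\ge0$ is a tuple $T=(\bphi;\bpsi_1,\dots,\bpsi_k)$ in $S(U)\times S^0(U)^k$. Operations and relations are applied to it componentwise. We put
\[
R\ev T=\ud^kR(\bphi)(\bpsi_1,\dots,\bpsi_k)\in C^\infty(U)^I .
\]
Then $R$ is called moderate or negligible if all $R\ev T$ are. This defines $\cE_M(U)$, $\cN(U)$ and $\cG(U)=\cE_M(U)/\cN(U)$. The classes having an $\ell$-local representative form the subalgebra $\cG^\ell(U)=\cG[\ell](U)$. The algebras $\cG^s$, $\cG^o$, $\cG^d$, $\cG^f$ belong to the types $(x,\e)$, $\bphi_\e(x)$, $(\bphi_\e(x),x)$, $(\bphi_\e,x)$, respectively. We use the same letter for a class and a representative.

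If a diffeomorphism $\mu$ of $U$ is the identity on an open set $W$, then (T4) and \eqref{eq_action} give
\begin{equation}\label{eq_id}
\mu_*T\sim_W T,\qquad (\mu^*R)\ev T=R\ev{\mu_*T}\quad\text{on }W.
\end{equation}

\begin{definition}
An \emph{invariant sheaf in $\cG$} is a sheaf $\cF$ of abelian groups on $\Omega$, with arbitrary restriction maps $\rho_{V,U}$, such that each $\cF(U)$ is an additive subgroup of $\cG(U)$ and every diffeomorphism $\mu\colon U\to U'$ between open subsets of $\Omega$ satisfies
\[
\mu^*\cF(U')\subseteq\cF(U),\qquad \rho_{V,U}\circ\mu^*=(\mu|_V)^*\circ\rho_{\mu(V),U'}\quad(V\subseteq U\text{ open}).
\]
\end{definition}

For examples we need some explicit $0$-test objects. Assume $0\in U$. A \emph{wave packet} is a net $g(x/\e)\cos(x_1/\e^2+\vartheta)$ with real $g\in\cD(\bR^n)$ and $\vartheta\in\bR$, set to zero if its support is not contained in $U$. Integration by parts shows that its pairing with smooth functions is negligible, uniformly on bounded sets. Its pairing with distributions is moderate, again uniformly on bounded sets. Hence for wave packets $v,w$ the net
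\[
(v\otimes w)_\e(x)(y)=v_\e(x)w_\e(y)
\]
is a $0$-test object. We fix a wave packet $e$ with $e_\e(0)=1$ for small $\e$.

\section{The sheaf property}

\begin{definition}
Elements $R\in\cE_M(U)$ and $R'\in\cE_M(U')$ \emph{agree at} $x\in U\cap U'$ if
\[
T\sim_xT'\ \Longrightarrow\ R\ev T\equiv_xR'\ev{T'}
\]
for all test data $T$ on $U$ and $T'$ on $U'$ of the same order. We call $R$ \emph{asymptotically local} if it agrees with itself at every point of $U$.
\end{definition}

These notions depend only on the classes. We denote the set of asymptotically local classes by $\cA(U)$ and put $\cA^\ell(U)=\cA(U)\cap\cG^\ell(U)$.

To restrict a nonlocal element one has to extend test objects. The extension must not involve $\e$ explicitly, since it is to preserve types with $\ell_\e=\star$.

\begin{lemma}\label{lem_transfer}
Let $U,V$ be nonempty open sets and $K\subseteq U\cap V$ compact. There are a continuous linear map $E\colon\SK(U)\to\SK(V)$ and $q\in\cD(U\cap V)$, equal to $1$ near $K$, such that
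\begin{enumerate}
\item $(E\vec\varphi)(x)=q\cdot\vec\varphi(x)$ for $x$ in a fixed neighborhood of $K$;
\item for every test datum $T$ on $U$, $ET$ is a test datum on $V$ with $ET\sim_KT$.
\end{enumerate}
\end{lemma}
\begin{proof}
The translates of $U$ cover $V$. Choose a locally finite partition of unity $(\lambda_j)_{j\ge0}$ on $V$ and vectors $z_j$ such that $\lambda_j\in\cD(V\cap(U+z_j))$, $z_0=0$ and $\lambda_0=1$ near $K$. Let $q_j\in\cD(V\cap(U+z_j))$ be $1$ near $\supp\lambda_j$ and set
\[
(E\vec\varphi)(x)(y)=\sum_j\lambda_j(x)\,q_j(y)\,\vec\varphi(x-z_j)(y-z_j).
\]
Then (i) holds with $q=q_0$. Let $\bphi$ be a (0-)test object and $x\in V$. Near $x$ only the indices with $x\in\supp\lambda_j$ contribute, and by (T4) their factors $q_j$ can be dropped for small $\e$. So $E\bphi$ is $\sim_x$-equivalent to a convex combination, with smooth coefficients, of translates of $\bphi$. Now (ii) follows from (F1)--(F3).
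\end{proof}

By Lemma~\ref{lem_transfer} with $K=\{x\}$, agreement at $x$ is transitive. It is also symmetric, so an element which agrees with anything at $x$ agrees with itself there.

\begin{lemma}\label{lem_glue}
Let $U\subseteq\bigcup_iU_i$ with open sets $U_i$, and let $R_i\in\cE_M(U_i)$. Suppose that $R_i$ and $R_j$ agree at all points of $U_i\cap U_j$ for all $i,j$, including $i=j$. Then there is a unique $R\in\cG(U)$ which, for each $i$, agrees with $R_i$ at all points of $U\cap U_i$. It lies in $\cA(U)$. If $\ell_x=x$ and all $R_i$ are $\ell$-local, it lies in $\cA^\ell(U)$.
\end{lemma}
\begin{proof}
Take a locally finite partition of unity $(\chi_\alpha)_\alpha$ on $U$ with $\chi_\alpha\in\cD(U\cap U_{i(\alpha)})$. Let $E_\alpha\colon\SK(U)\to\SK(U_{i(\alpha)})$ be given by Lemma~\ref{lem_transfer} for $K=\supp\chi_\alpha$, and put
\[
R(\bphi)_\e=\sum_\alpha\chi_\alpha\cdot R_{i(\alpha)}(E_\alpha\bphi)_\e .
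\]
The sum is locally finite, so $R$ is smooth. Since the $E_\alpha$ are linear,
\[
R\ev T=\sum_\alpha\chi_\alpha\,R_{i(\alpha)}\ev{E_\alpha T},
\]
and $R$ is moderate.

Let $x\in U\cap U_i$ and $T\sim_xT'$, where $T'$ is a test datum on $U_i$. If $x\in\supp\chi_\alpha$ then $E_\alpha T\sim_xT'$, hence $R_{i(\alpha)}\ev{E_\alpha T}\equiv_xR_i\ev{T'}$. Summation gives $R\ev T\equiv_xR_i\ev{T'}$, as required.

By transitivity, $R$ is asymptotically local and agrees everywhere with any other solution $R'$. Taking $T=T'$ shows that $R-R'$ is negligible.

Finally, $E_\alpha$ acts on each $\bphi_\e$ separately and in the same way, and it satisfies Lemma~\ref{lem_transfer}\,(i). Hence for $x\in\supp\chi_\alpha$ the $\ell$-entries of $(E_\alpha\bphi,x,\e)$ are determined by those of $(\bphi,x,\e)$. This proves the last claim.
\end{proof}

For $R\in\cA(U)$ and open $V\subseteq U$ we define $R|_V\in\cA(V)$ as the unique class which agrees with $R$ at all points of $V$. It exists by Lemma~\ref{lem_glue}, applied to a covering by one set.

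Recall the derivatives of \cite{GN} along a vector field $X$:
\[
(\widetilde\D_XR)(\bphi)=\D_X(R(\bphi)),\qquad
(\widehat\D_XR)(\bphi)=\D_X(R(\bphi))-\ud R(\bphi)(\D^\SK_X\bphi).
\]
Here $\D_X^\SK$ corresponds to $\Phi\mapsto\D_X\Phi-\Phi\D_X$. It maps $S(U)\cup S^0(U)$ into $S^0(U)$.

\begin{theorem}\label{thm_sheaf}
\begin{enumerate}
\item $\cA$ is an invariant sheaf and a fine sheaf of algebras. The derivatives $\widetilde\D_X$, $\widehat\D_X$ act on it as sheaf morphisms, and $\iota$, $\sigma$ are sheaf morphisms into it.
\item For every locality type with $\ell_x=x$, $\cA^\ell$ is an invariant subsheaf.
\item If $\ell\succeq(\tau_x\bphi_\e,x,\e)$ then $\cA^\ell=\cG^\ell$, and the restriction maps are those of \cite{GN}.
\end{enumerate}
\end{theorem}
\begin{proof}
Transitivity of agreement makes $\cA$ a presheaf. It also shows that two sections have the same restriction to $V$ if and only if they agree at all points of $V$. The sheaf axioms for $\cA$ and $\cA^\ell$ are thus the existence and uniqueness statements of Lemma~\ref{lem_glue}.

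Agreement at a point is preserved by linear combinations and by $\widetilde\D_X$. By the Leibniz rule it is preserved by products, and by \eqref{eq_action} it is transported by diffeomorphisms. For $\widehat\D_X$ use
\begin{align*}
(\widehat\D_XR)\ev T={}&\D_X(R\ev T)-R\ev{\bphi;\bpsi_1,\dots,\bpsi_k,\D_X^\SK\bphi}\\
&-\sum_jR\ev{\bphi;\bpsi_1,\dots,\D_X^\SK\bpsi_j,\dots,\bpsi_k}
\end{align*}
and the fact that $\D^\SK_X$ respects $\sim_x$. By (T4), $\iota u$ and $\iota u'$ agree at $x$ if $u=u'$ near $x$; the same is evident for $\sigma$. Being a sheaf of $C^\infty$-modules, $\cA$ is fine. This proves (i) and (ii).

Let $R$ be $(\tau_x\bphi_\e,x,\e)$-local and $T\sim_xT'$. For small $\e$ the functions $R(\bphi+\sum t_j\bpsi_j)_\e$ and $R(\bphi'+\sum t_j\bpsi'_j)_\e$ coincide on a fixed neighborhood of $x$. Differentiating in $t$ shows that $R$ is asymptotically local. The restriction to $V$ defined in \cite[Theorem 9]{GN} is given near $x\in V$ by $\bphi\mapsto R(g\bphi)$, where $g\in\cD(V)$ is $1$ near $x$. By the same argument it agrees with $R$ at $x$.
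\end{proof}

Already within $\cG^f$ this produces new sections.

\begin{proposition}\label{prop_strict}
Let $0\in U$. The element $R(\bphi)_\e=\Phi_\e\Phi_\e\delta_0$ belongs to $\cA^f(U)$, but not to $\cG[(\tau_x\bphi_\e,x,\e)](U)$.
\end{proposition}
\begin{proof}
We have $R(\bphi)_\e(x)=\int\bphi_\e(x)(y)\,\bphi_\e(y)(0)\,\ud y$. This is a bounded quadratic map of type $(\bphi_\e,x)$, and it is moderate by (T2) and (T4). Given a neighborhood $Z$ of $x$, (T4) shows that for small $\e$ the values of $R\ev T_\e$ on a smaller neighborhood involve only $T_\e|_Z$. So $R\in\cA^f(U)$.

Let $w$ be a wave packet whose profile $g\ne0$ vanishes near $0$. For small $\e$,
\[
R\ev{\bphi;e\otimes w,w\otimes e}_\e(0)=\int w_\e^2=\e^n\Bigl(\tfrac12\int g^2+o(1)\Bigr).
\]
For a $(\tau_x\bphi_\e,x,\e)$-local element the left side would be zero, because each kernel $(w\otimes e)_\e$ has zero germ at $x=0$. Hence $R$ has no such representative.
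\end{proof}

\section{Maximality}

\begin{definition}
An element $R\in\cE_M(U)$ is \emph{tail-determined} if $R\ev T\equiv_UR\ev{T'}$ for all test data with $T_\e=T'_\e$ for small $\e$.
\end{definition}

This is a property of the class of $R$. Asymptotically local elements have it, and so do all moderate $(\bphi_\e,x,\e)$-local elements.

For any set $Z$, the formula $\varrho(a,b)=\sup\{\e:a_\e\ne b_\e\}$, with $\sup\emptyset=0$, defines a complete metric on $Z^I$. The inequality $\varrho(a,b)\le\delta$ means that $a$ and $b$ coincide on $(\delta,1]$.

\begin{lemma}\label{lem_cont}
If $Z,Z'$ are locally convex spaces, every smooth map $G\colon Z^I\to Z'$ is continuous with respect to $\varrho$.
\end{lemma}
\begin{proof}
Let $\varrho(b^j,a)\to0$. Choose $h_j\in\cD((0,\infty))$ with disjoint supports and $h_j(1/j)=1$. The curve $c(t)=a+\sum_jh_j(t)(b^j-a)$ is smooth, because in each component the sum is finite. Hence $G(b^j)=G(c(1/j))\to G(c(0))=G(a)$.
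\end{proof}

The next lemma says that moderateness prevents dependence on the behavior of a test datum at infinity.

\begin{lemma}\label{lem_compact}
Let $R\in\cE_M(U)$ be tail-determined, $T$ a test datum and $W$ a relatively compact open subset of $U$. There is a compact set $L\subseteq U$ such that $R\ev{T'}\equiv_WR\ev T$ for all test data $T'\sim_LT$.
\end{lemma}
\begin{proof}
Let $k$ be the order of $T$ and regard $F=R\ev{\,\cdot\,}$ as a smooth map on $(\SK(U)^{k+1})^I$. If $A$ is a test datum and $H\in S^0(U)^{k+1}$, then $\ud F(A)(H)$ is a finite sum of values of $R$ at test data of orders $k$ and $k+1$. It is therefore moderate.

Suppose the claim is false, and let $(L_j)_j$ be an increasing sequence of compact sets whose interiors cover $U$. There are test data $T^j$ and $\eta_j\in I$ such that $T^j_\e=T_\e$ on $L_j$ for $\e\le\eta_j$, but $F(T^j)\not\equiv_WF(T)$.

We construct decreasing numbers $0<\delta_j\le\min(\eta_j,1/j)$ and nets $(A^j,H^j)$ which equal $(T,0)$ for $\e\le\delta_j$. Start with $(A^1,H^1)=(T,0)$ and $\delta_1=\eta_1$. Given the $j$th stage, put $D^j_\e=T^j_\e-T_\e$ for $\e\le\delta_j$ and $D^j_\e=0$ otherwise. Then $D^j_\e$ vanishes on $L_j$ for all $\e$. As $R$ is tail-determined,
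\[
F(A^j+D^j)\equiv_WF(T^j)\not\equiv_WF(T)\equiv_WF(A^j).
\]
So $F(A^j+D^j)_{\e_j}(x_j)\ne F(A^j)_{\e_j}(x_j)$ for some $\e_j<1/j$ and $x_j\in W$. Consequently $\ud F(A^j+t_jD^j)(D^j)_{\e_j}(x_j)\ne0$ for some $t_j\in[0,1]$. For a sufficiently large real $c_j$, the pair $(A,H)=(A^j+t_jD^j,\,H^j+c_jD^j)$ thus satisfies
\begin{equation}\label{eq_hump}
|\ud F(A)(H)_{\e_j}(x_j)|>\e_j^{-j}.
\end{equation}
By Lemma~\ref{lem_cont} there is a positive $\delta_{j+1}<\min(\delta_j,\eta_{j+1},1/(j+1))$ such that \eqref{eq_hump} holds for every pair coinciding with this one on $(\delta_{j+1},1]$. Define $(A^{j+1},H^{j+1})$ as this pair on $(\delta_{j+1},1]$ and as $(T,0)$ on $(0,\delta_{j+1}]$.

Let $(A,H)$ be the $\varrho$-limit of the $(A^j,H^j)$. It satisfies \eqref{eq_hump} for all $j$. For $\e\le\delta_j$ it equals $(T,0)$ on $L_j$, so $A\sim_UT$ and $H\sim_U0$. By (F3), $A$ is a test datum and $H\in S^0(U)^{k+1}$. This contradicts the moderateness of $\ud F(A)(H)$.
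\end{proof}

Now fix an open ball $W$ whose closure $K$ lies in $U$. An open ball is called \emph{admissible} if its closure lies in $U\setminus K$. Let $\Gamma$ be the group generated by the commutators $aba^{-1}b^{-1}$, where $a,b$ are diffeomorphisms of $U$ with compact support in a common admissible ball. We use $\Gamma$ to push a perturbation of a test datum to infinity.

\begin{lemma}\label{lem_push}
Let $B$ be the closure of an admissible ball. There is a sequence $(\mu_j)_j$ in $\Gamma$ such that
\begin{enumerate}
\item every compact subset of $U$ meets only finitely many $\mu_j(B)$;
\item if $P\in\cE_M(U)$ is tail-determined and $T\sim_{U\setminus B}T'$ are test data, then $P\ev{\mu_{j*}T}\equiv_WP\ev{\mu_{j*}T'}$ for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the ray which starts at the center of $B$ and points away from the center of $K$, up to its first exit from $U$ if there is one. It avoids $K$ and leaves every compact subset of $U$. Along it choose admissible balls $O_1\supset B$, $O_2,\dots$ with $O_j\cap O_{j+1}\ne\emptyset$, such that every compact subset of $U$ meets only finitely many of them. Put $B_1=B$ and choose closed balls $B_{j+1}\subset O_j\cap O_{j+1}$ of positive radius.

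In any open ball, a compact set can be moved into a given nonempty open subset by a compactly supported diffeomorphism: use the flow of a cut-off radial vector field. Take an open ball $O'$ with $B_j\cup B_{j+1}\subset O'$ and $\overline{O'}\subset O_j$. Choose $a$ supported in $O'$ with $a(B_j)\subseteq B_{j+1}$, and $b$ supported in $O_j$ with $b(O')\cap O'=\emptyset$. Then $\nu_j=aba^{-1}b^{-1}$ is supported in $O_j$ and equals $a$ on $O'$. The maps $\mu_j=\nu_j\cdots\nu_1\in\Gamma$ satisfy $\mu_j(B)\subseteq B_{j+1}$, which gives (i).

The open sets $V_j=U\setminus\bigcup_{i>j}\supp\nu_i$ increase to $U$. By \eqref{eq_id}, $\mu_{i*}T\sim_{V_j}\mu_{j*}T$ for $i\ge j$. Let $(\lambda_j)_j$ be a locally finite partition of unity with $\supp\lambda_j\subseteq V_j$, and put $T^\infty=\sum_j\lambda_j\,\mu_{j*}T$. Then $T^\infty\sim_{V_j}\mu_{j*}T$ for every $j$, so $T^\infty$ is a test datum by (F3).

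Take $L$ from Lemma~\ref{lem_compact} for $P$, $T^\infty$ and $W$. For large $j$ we have $L\subseteq V_j\setminus\mu_j(B)$, hence $\mu_{j*}T'\sim_L\mu_{j*}T\sim_LT^\infty$. Both nets in (ii) are then $\equiv_WP\ev{T^\infty}$.
\end{proof}

\begin{theorem}\label{thm_max}
Let $\cF$ be an invariant sheaf in $\cG$ all of whose sections are tail-determined. Then $\cF(U)\subseteq\cA(U)$ for every open $U\subseteq\Omega$.
\end{theorem}
\begin{proof}
We say that a section vanishes on $V$ if $\rho_{V,U}$ maps it to zero. Let $P\in\cF(U)$ and let $\nu$ be a compactly supported diffeomorphism of $U$. Invariance shows that
\begin{equation}\label{eq_van}
(\nu^*-1)P\ \text{ vanishes on }U\setminus\supp\nu .
\end{equation}
If $P$ vanishes on an open set $V\supseteq\supp\nu$, then so does $\nu^*P$, since $\nu(V)=V$. Together with \eqref{eq_van} and the sheaf axiom this gives
\begin{equation}\label{eq_fix}
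P\text{ vanishes on }V\supseteq\supp\nu\ \Longrightarrow\ (\nu^*-1)P=0 .
\end{equation}
Fix $R\in\cF(U)$, and let $W$, $K$, $\Gamma$ be as above.

\emph{Step 1: $R\ev{\mu_*T}\equiv_WR\ev T$ for all $\mu\in\Gamma$ and all test data $T$.}
Let $a,b$ be supported in an admissible ball $O$ with closure $B$. Put $C=\supp a$ and $Q=(a^*-1)R$, so that $Q$ vanishes on $U\setminus C$. Take $(\mu_j)_j$ from Lemma~\ref{lem_push}. Passing to a subsequence, we may assume that the sets $\mu_j(B)$ are pairwise disjoint.

The restrictions of $(\mu_j^{-1})^*Q$ to $\mu_j(O)$ and the zero section on the open set $U\setminus\bigcup_j\mu_j(C)$ are compatible. They glue to a section $P\in\cF(U)$. For each $j$, $\mu_j^*P-Q$ vanishes on $O$, so $(b^*-1)Q=(b^*-1)\mu_j^*P$ by \eqref{eq_fix}. By \eqref{eq_id} this yields
\[
\bigl((b^*-1)Q\bigr)\ev T\equiv_WP\ev{\mu_{j*}b_*T}-P\ev{\mu_{j*}T}.
\]
Since $b_*T\sim_{U\setminus B}T$, the right side is negligible on $W$ for large $j$. The left side does not depend on $j$, and we conclude that
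\[
R\ev{a_*b_*T}\equiv_WR\ev{a_*T}+R\ev{b_*T}-R\ev T .
\]
Exchanging $a$ and $b$ gives $R\ev{a_*b_*T}\equiv_WR\ev{b_*a_*T}$. Replacing $T$ by $(a^{-1}b^{-1})_*T$ proves the claim for the generators of $\Gamma$, and hence for $\Gamma$.

\emph{Step 2: if $T\sim_{U\setminus B}T'$ for the closure $B$ of an admissible ball, then $R\ev T\equiv_WR\ev{T'}$.}
Indeed, Step 1 and Lemma~\ref{lem_push} give, for large $j$,
\[
R\ev T\equiv_WR\ev{\mu_{j*}T}\equiv_WR\ev{\mu_{j*}T'}\equiv_WR\ev{T'}.
\]

\emph{Step 3.} Let $T\sim_xT'$. Choose an open neighborhood $Z$ of $x$ with $T\sim_ZT'$, and take for $W$ a ball around $x$ with $K\subset Z$. Let $L$ be given by Lemma~\ref{lem_compact} for $R$, $T'$ and $W$. Choose $g_1,\dots,g_N\in\cD(U)$, each supported in an admissible ball, whose sum is $1$ near the compact set $L\setminus Z$. By (F1),
\[
T^i=T+(g_1+\dots+g_i)(T'-T)\qquad(0\le i\le N)
\]
are test data. Step 2 applies to each pair $T^{i-1},T^i$, and $T^N\sim_LT'$. Hence $R\ev T\equiv_WR\ev{T^N}\equiv_WR\ev{T'}$, so $R$ agrees with itself at $x$.
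\end{proof}

Combining this with Theorem~\ref{thm_sheaf}, we obtain:

\begin{corollary}
If $\ell\succeq(\bphi_\e,x,\e)$ and $\ell_x=x$, then $\cA^\ell$ is the largest invariant sheaf contained in $\cG^\ell$. In particular, $\cA^f$ is the largest invariant sheaf contained in $\cG^f$.
\end{corollary}

In the whole of $\cG$, the hypothesis of Theorem~\ref{thm_max} is needed. Put $\Theta_U(\bphi)_\e(x)=\int\bphi_1(x)(y)\,\ud y$. The component of a test object at $\e=1$ is arbitrary, so $\Theta_U$ is not tail-determined and the map $C^\infty(U)\to\cG(U)$, $f\mapsto f\Theta_U$, is injective. This map commutes with pullbacks. Its image, with the restriction maps of $C^\infty$, is an invariant sheaf not contained in $\cA$.

\section{The role of the base point}

In this section let $R$ be moderate of type $(\bphi_\e(x),x,\e)$. By \cite[Proposition 5]{GN},
\[
R(\bphi)_\e(x)=r_\e(\bphi_\e(x),x)\qquad\text{with }r_\e\in C^\infty(\cD(U)\times U).
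\]
We want to replace the second argument by the first moment of $\bphi_\e(x)$. This requires bounds on derivatives of $r_\e$ which do not occur in the moderateness test.

Let $\cK$ be the space of nets satisfying (T2) and (T4). Given (T4), condition (T2) means that all nets $\sup_{x\in K,\,y}|\pd_x^\alpha\pd_y^\beta\bkap_\e(x)(y)|$ are moderate for compact $K$, because bounded sets of distributions are equicontinuous. If all of them are negligible, then $\bkap\in S^0(U)$. The space $\cK$ is stable under derivatives in $x$.

\begin{lemma}\label{lem_partial}
Let $\bphi\in S(U)$, $\bkap_1,\dots,\bkap_l\in\cK$, and let $\beta$ be a multi-index. With $\ud$ acting on the first and $\pd$ on the second argument of $r_\e$, put
\[
J_\e(x,z)=\ud^l\pd^\beta r_\e(\bphi_\e(x),z)(\bkap_{1,\e}(x),\dots,\bkap_{l,\e}(x)).
\]
For every compact $K\subseteq U$ and every negligible net $\delta_\e\ge0$, the net $\sup\{|J_\e(x,x+h)|:x\in K,\ |h|\le\delta_\e\}$, defined for small $\e$, is moderate.
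\end{lemma}
\begin{proof}
We first show that $j_\e(x)=J_\e(x,x)$ is moderate in $C^\infty(U)$. For $\beta=0$ and $l=0$ this is the assumption. Let $\beta=0$ and $l\ge1$, and suppose that $p(j_{\e_\nu})\ge\e_\nu^{-2l\nu}$ for some seminorm $p$ and a strictly decreasing sequence $\e_\nu\to0$. Put $c_{\e_\nu}=\e_\nu^\nu$ and $c_\e=0$ otherwise. Then $c\bkap_i\in S^0(U)$, while $R\ev{\bphi;c\bkap_1,\dots,c\bkap_l}_\e=c_\e^lj_\e$ is not moderate. This is a contradiction.

By the chain rule, $\pd_ij_\e$ is the sum of the corresponding expression with $\pd_i\pd^\beta$ in place of $\pd^\beta$ and of expressions with the same $\beta$. In the latter, either $\pd_{x_i}\bphi$ is an additional direction or some $\bkap_\nu$ is replaced by $\pd_{x_i}\bkap_\nu$. These directions lie in $\cK$, so induction on $|\beta|$ proves the first claim.

For small $\e$ let the supremum be attained at $(x_\e,h_\e)$, and put $h_\e=0$ for the remaining $\e$. With a real $g\in\cD(U)$ equal to $1$ near $K$, define
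\[
\widetilde\bphi_\e(x)=\bphi_\e(x-g(x)h_\e),\qquad\widetilde\bkap_{i,\e}(x)=\bkap_{i,\e}(x-g(x)h_\e).
\]
These nets lie in $\cK$. By the mean value theorem all derivatives of $\widetilde\bphi-\bphi$ are negligible, so $\widetilde\bphi\in S(U)$. If $\widetilde J$ is formed with the new nets, then for small $\e$
\[
J_\e(x_\e,x_\e+h_\e)=\widetilde J_\e(x_\e+h_\e,x_\e+h_\e),
\]
and $x_\e+h_\e\in\supp g$. The right side is moderate by the first part.
\end{proof}

\begin{theorem}\label{thm_od}
For every open set $U$ we have
\[
\cG^o(U)=\cG^d(U),\qquad\cG[(\bphi_\e(x),\e)](U)=\cG[(\bphi_\e(x),x,\e)](U).
\]
\end{theorem}
\begin{proof}
The inclusions from left to right are trivial. Let $R$ and $r_\e$ be as above, and put $M\phi=\operatorname{Re}\int y\,\phi(y)\,\ud y\in\bR^n$. Take a locally finite partition of unity $(\chi_\alpha)_\alpha$ on $U$, each $\chi_\alpha$ having compact support in an open ball contained in $U$. Choose smooth maps $m_\alpha\colon\bR^n\to U$ equal to the identity near $\supp\chi_\alpha$, and define
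\[
r'_\e(\phi)=\sum_\alpha\ev{\chi_\alpha,\phi}\;r_\e(\phi,m_\alpha(M\phi))\qquad(\phi\in\cD(U)).
\]
Along a smooth curve in $\cD(U)$ the supports stay locally in a fixed compact set, so the sum is locally finite along it. Thus $r'_\e$ is smooth, and $R'(\bphi)_\e(x)=r'_\e(\bphi_\e(x))$ has type $(\bphi_\e(x),\e)$. If $R$ has type $(\bphi_\e(x),x)$, then $r_\e$ is independent of $\e$ and $R'$ has type $\bphi_\e(x)$. It remains to show that $R'-R$ is negligible.

Fix a test datum and $x_0\in U$. For $t\in[-1,1]^k$ put $\bphi^t=\bphi+\sum t_i\bpsi_i$ and
\[
c^t_\e(x)=\ev{1,\bphi^t_\e(x)}-1,\qquad n^t_\e(x)=M\bphi^t_\e(x)-x .
\]
By (T3), these are affine in $t$ with coefficients negligible in $C^\infty(U)$. For $x$ near $x_0$ and small $\e$, (T4) shows that only indices with $x_0\in\supp\chi_\alpha$ contribute to $r'_\e(\bphi_\e^t(x))$. For these indices $m_\alpha$ is the identity near $x_0$. Hence $(R'-R)(\bphi^t)_\e(x)$ equals
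\[
c^t_\e(x)\,r_\e\bigl(\bphi^t_\e(x),x+n^t_\e(x)\bigr)
+\int_0^1 n^t_\e(x)\cdot\nabla r_\e\bigl(\bphi^t_\e(x),x+s\,n^t_\e(x)\bigr)\,\ud s ,
\]
where $\nabla$ acts on the second argument.

Apply $\pd_x^\gamma\pd_{t_1}\cdots\pd_{t_k}$ at $t=0$. Every resulting term, or its integrand, contains one factor $J_\e(x,x+s\,n^0_\e(x))$ as in Lemma~\ref{lem_partial}, whose directions are $x$-derivatives of $\bphi$ and the $\bpsi_i$. This factor is moderate, uniformly in $s\in[0,1]$ and in $x$ near $x_0$. The other factors are bounded, and at least one of them is negligible. So $(R'-R)\ev T\equiv_{x_0}0$.
\end{proof}

\section{Classification of the locality types}

\begin{theorem}\label{thm_class}
For each of the 24 locality types $\ell$ the following are equivalent:
\begin{enumerate}
\item some system of restriction maps makes $\cG^\ell$ an invariant sheaf;
\item $\cG^\ell$ is a subsheaf of $\cA$;
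\item $\ell_\bphi\in\{\tau_x\bphi_\e,\bphi_\e(x)\}$, or $\ell\in\{x,(x,\e)\}$.
\end{enumerate}
The eight types in (iii) yield exactly six different sheaves, namely $\cG[(c,x)]$ and $\cG[(c,x,\e)]$ for $c\in\{\star,\bphi_\e(x),\tau_x\bphi_\e\}$.
\end{theorem}
\begin{proof}
For the six types in (iii) with $\ell_x=x$, Theorem~\ref{thm_sheaf} gives (ii). The other two reduce to these by Theorem~\ref{thm_od}. Clearly (ii) implies (i). We now assume (i) and exclude the remaining 16 types.

Let first $\ell_\bphi\in\{\bphi_\e,\bphi,\bphi(x),\tau_x\bphi\}$. Choose distinct points $z_1,z_2\in\Omega$ and diffeomorphisms $\mu_1,\mu_2$ of $\Omega$, supported in disjoint balls around them, with $\mu_i(z_i)=z_i$ and $\det\D\mu_i(z_i)=1/2$. The operators $\mu_1^*$ and $\mu_2^*$ commute. By \eqref{eq_van}, which uses only invariance, $(\mu_1^*-1)(\mu_2^*-1)R$ vanishes both off $\supp\mu_1$ and off $\supp\mu_2$. Hence
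\begin{equation}\label{eq_obst}
(\mu_1^*-1)(\mu_2^*-1)R=0\qquad\text{for all }R\in\cG^\ell(\Omega).
\end{equation}
Define moderate $\ell$-local elements by
\[
P_i(\bphi)_\e(x)=
\begin{cases}
\bphi_\e(z_i)(z_i)&\text{if }\ell_\bphi=\bphi_\e,\\
\bphi_1(z_i)(z_i)&\text{if }\ell_\bphi=\bphi,\\
\bphi_1(x)(z_i)&\text{if }\ell_\bphi\in\{\bphi(x),\tau_x\bphi\}.
\end{cases}
\]
By \eqref{eq_action}, $\mu_i^*P_i=2P_i$ and $\mu_j^*P_i=P_i$ for $j\ne i$. So \eqref{eq_obst} with $R=P_1P_2$ says that $P_1P_2$ is negligible. In the last two cases this is false, because $\bphi_1$ can be chosen freely. In the first case let $\bpsi_i$ be $e\otimes e$ translated to $z_i$. Then $(P_1P_2)\ev{\bphi;\bpsi_1,\bpsi_2}_\e=1$ for small $\e$, again a contradiction.

Now let $\ell\in\{\e,\star\}$. Let $U$ be the union of two disjoint balls $B_1,B_2$ and $\mu$ a diffeomorphism of $U$ exchanging them. Glue $1\in\cG^\ell(B_1)$ and $0\in\cG^\ell(B_2)$ to a section $R$. By invariance, $\mu^*R$ restricts to $1$ on $B_2$. But $R$ is represented by a net of constants, so $\mu^*R=R$, a contradiction.

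It remains to distinguish the six sheaves; we may assume $0\in\Omega$. The net of constants $(\e)_\e$ lies in those with $\ell_\e=\e$. It lies in none of the others: if $R$ is $(\bphi_\e,x)$-local and $R(\bphi)\equiv_\Omega(\e)_\e$, then testing with $(\bphi_{\e/2})_\e$ gives $(\e/2)_\e$ instead of $(\e)_\e$.

Next, $\iota\delta_0$ has type $\bphi_\e(x)$. It does not lie in $\cG[(x,\e)]$, because $(\iota\delta_0)\ev{\bphi;e\otimes e}_\e(0)=1$ for small $\e$.

Finally, $R(\bphi)_\e(x)=\pd_{x_1}\bphi_\e(x)(0)$ has type $(\tau_x\bphi_\e,x)$. Let $w_\e(x)=g(x/\e)\sin(x_1/\e^2)$ with $g(0)=1$. Then $(w\otimes e)_\e(0)=0$, while $R\ev{\bphi;w\otimes e}_\e(0)=\e^{-2}$ for small $\e$. So $R$ does not lie in $\cG[(\bphi_\e(x),x,\e)]$.
\end{proof}

The types $\e$ and $\star$ are included in the statement of \cite[Theorem 24]{GN}. As the proof shows, they have to be removed from it, since constants cannot be glued over disconnected sets. Its other eight cases are confirmed.

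\section{Negligibility}\label{sec_negl}

For $(\bphi_\e,x,\e)$-local moderate elements, \cite[Theorem 14]{GN} shows that negligibility can be tested without derivatives. The proof rests on uniform estimates which are derived from that locality type. Baire's theorem provides a substitute, and leads to an exact condition.

\begin{theorem}\label{thm_zero}
An element $R\in\cE_M(U)$ is negligible if and only if it is tail-determined and $\sup_{x\in K}|R(\bphi)_\e(x)|$ is negligible for all $\bphi\in S(U)$ and all compact $K\subseteq U$.
\end{theorem}
\begin{proof}
Necessity is clear. A moderate net of smooth functions whose suprema on compact sets are negligible is itself negligible \cite[Theorem 1.2.3]{GKOS}. So $R\ev T$ is negligible for $T$ of order $0$. Assume that this holds for order $k$. Fix a test datum $(\bphi;\bpsi_1,\dots,\bpsi_k,\bpsi)$, a seminorm $p$ and $m\ge1$, and abbreviate $\Psi=(\bpsi_1,\dots,\bpsi_k)$.

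Consider $Y=([-1,1]^2)^I$ with the complete metric $\varrho$. For $(s,t)\in Y$ we have $\bphi+s\bpsi\in S(U)$ and $t\bpsi\in S^0(U)$, where the products are taken for each $\e$. The subsets of $Y$ defined by
\begin{equation}\label{eq_b1}
p\bigl(R\ev{\bphi+s\bpsi;\Psi,t\bpsi,t\bpsi}_\e\bigr)\le\e^{-N}\qquad\text{for all }\e<1/N
\end{equation}
are closed by Lemma~\ref{lem_cont}. They cover $Y$ as $N$ varies, since $R$ is moderate. By Baire's theorem, \eqref{eq_b1} holds with a fixed $N$ on a closed ball. Applying Baire's theorem again within this ball, the induction hypothesis gives a smaller closed ball and $\e_0>0$ such that on it also
\begin{equation}\label{eq_b2}
p\bigl(R\ev{\bphi+s\bpsi;\Psi}_\e\bigr)\le\e^{2m+N}\qquad\text{for all }\e<\e_0 .
\end{equation}
The smaller ball consists of all pairs coinciding with some $(s^0,t^0)$ on an interval $(\delta,1]$. We may take $s^0=t^0=0$ on $(0,\delta]$.

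Put $\bphi'=\bphi+s^0\bpsi$, $\bpsi'=1_{(0,\delta]}\bpsi$ and $g_\e(u)=R\ev{\bphi'+u\bpsi';\Psi}_\e$ for $u\in[0,1]$. For small $\e$, \eqref{eq_b2} gives $p(g_\e(u))\le\e^{2m+N}$ for all $u$. Every quadratic map $q$ satisfies $2q(v)=q(h+v)+q(h-v)-2q(h)$. With $h=t^0\bpsi$ and $v=\bpsi'$, \eqref{eq_b1} therefore gives $p(g_\e''(u))\le2\e^{-N}$ for all $u$. Taylor's formula with step $u=\e^{m+N}$ yields
\[
p(g'_\e(0))\le2\e^{2m+N}u^{-1}+u\,\e^{-N}=3\e^m .
\]
Since $R$ is tail-determined, $(g'_\e(0))_\e=R\ev{\bphi';\Psi,\bpsi'}\equiv_UR\ev{\bphi;\Psi,\bpsi}$. As $p$ and $m$ were arbitrary, the induction is complete.
\end{proof}

The first condition does not follow from the second. Fix $z\in U$ and $\chi\in\cD(\bR)$ with $\chi(0)=1$, and put
\[
R(\bphi)_\e(x)=\lambda\,\chi(\lambda/\e),\qquad\lambda=\operatorname{Re}\bphi_1(z)(z).
\]
This element is moderate, and for each $\bphi$ it vanishes for small $\e$. It is not negligible, because $R\ev{\bphi;\bpsi}_\e=\operatorname{Re}\bpsi_1(z)(z)$ whenever $\lambda=0$.

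\section{Conclusion}

The position of the sheaf property within $\cG$ can be summarized as follows.
\begin{enumerate}
\item Among tail-determined elements, asymptotic locality is the exact condition: the sheaf $\cA$ contains every invariant sheaf made of such elements.
\item No further loss of the usual properties is involved. The sheaf $\cA$ carries the embeddings, both derivatives and the action of diffeomorphisms. By Theorem~\ref{thm_zero}, a section $R$ is determined by the elements $R(\bphi)\in\cG^s(U)$, $\bphi\in S(U)$, of the special algebra.
\item The 24 locality types produce exactly six sheaves, all of them properly contained in $\cA$.
\end{enumerate}
We have not classified invariant sheaves whose sections depend on test objects at large values of $\e$, such as the one generated by $\Theta_U$. Also, all results refer to the test objects of \cite{GN}. In particular, we do not claim Theorem~\ref{thm_od} for the graded test objects with which $\cG^o$ and $\cG^d$ were first defined in \cite{Col,found}.

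\end{document}
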